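# A short proof that the instanton and quilted Floer complexes have the same graded generators

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a PU(r)-bundle over a broken circle fibration, Duncan proved that restriction of connections gives a natural bijection between the generators of the instanton and quilted Floer complexes, preserving the relative ℤ/4-gradings. We give a short proof, for every rank and with perturbations. An explicit bounded correction of the Chern–Simons Hessian produces an eigenvalue problem with exactly the same spectrum as the symplectic Hessian. The two spectral flows then agree for a formal reason. The metric stays fixed throughout.

## 1. Introduction

We prove the main theorem of [D1], Theorem 4.2, together with its Proposition 4.3. The notation is recalled in §2.

**Theorem.** *Let $r\ge2$, and let $Q$ be a $\mathrm{PU}(r)$-bundle over a broken circle fibration $Y\to S^1$ whose class on a fibre generates $\mathbb Z_r$. Let $H$ be a perturbation compatible with quilted Floer theory.*

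1. *Restriction defines a natural bijection $\Psi:\mathcal I_{\rm inst}\to\mathcal I_{\rm symp}$ between the two sets of generators.*
2. *A generator is nondegenerate if and only if its image is.*
3. *On nondegenerate generators, $\Psi$ preserves the relative $\mathbb Z/4$-gradings. More precisely, every strip between two such symplectic generators lifts to a path of connections with the same integer index.*

As in [D1], it is not asserted that $\Psi$ is a chain map.

### Previous proofs

Part 1 is elementary. It is written out for $H=0$ in [D1], and our §3 is a version of that argument with perturbations and parameters. The difficulty lies in part 3. Parts 2 and 3 are deferred in [D1] to a separate paper [D2] of some thirty pages, which works with a degenerating family of metrics.

Related comparisons are known in other settings.

- Taubes [T] compared the gradings modulo 2 for Heegaard splittings of homology spheres.
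- Dostoglou and Salamon [DS] treated SO(3)-bundles over mapping tori by an adiabatic limit.
- Himpel, Kirk and Lesch [HKL] used Calderón projectors, Nicolaescu's splitting theorem [N] and neck stretching.
- Bai [B] proved an equivariant comparison by combining [N] with the adiabatic limit of [DS].
- Daemi, Fukaya and Lipyanskiy [DFL, Proposition 2.54] compared the gradings for admissible SO(3)-bundles, in their work on the mixed equation coupling instantons to holomorphic curves.

### What is new

The theorem is Duncan's; the new contribution is the proof of the index comparison. At a flat connection, it is classical that Mayer–Vietoris identifies the kernels of the two Hessians (compare [T]). We make that argument work at noncritical connections and at nonzero eigenvalues. For each connection $a$ lying over a path in the symplectic moduli space, we write down bounded perturbations $D_{a,\lambda}$ of the Chern–Simons Hessian such that
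$$\ker D_{a,\lambda}\cong\ker(A_a-\lambda)\qquad\text{for every }\lambda\in\mathbb R .$$
Here $A_a$ is the symplectic Hessian. Both families decrease in $\lambda$, and this forces the spectral flows to agree.

The proof occupies §§3–5. It needs no adiabatic limit, neck stretching, Cauchy data space, splitting theorem or mixed boundary problem. No result proved in [D1] or [D2] is used.

## 2. Setting and standard facts

### The decomposition

The fibration decomposes the closed, connected, oriented 3-manifold $Y$ as
$$Y=Z\cup(I\times\Sigma),\qquad I=[0,1],\qquad \partial Z=\{0,1\}\times\Sigma .$$
Here $\Sigma=\bigsqcup_{i\in\mathbb Z/N}\Sigma_i$ is a union of connected fibres. The manifold $Z$ is a disjoint union of elementary cobordisms, one from each $\{1\}\times\Sigma_i$ to $\{0\}\times\Sigma_{i+1}$.

We call $I\times\Sigma$ the *neck* and orient it by $dt\wedge\mathrm{vol}_\Sigma$. On a slightly longer neck, identify $Q$ with the pullback of a bundle $P\to\Sigma$. Fix any metrics on $Y$ and $\Sigma$. All forms take values in the adjoint bundle, and $\mathcal G_0$ denotes the identity component of a gauge group.

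On 1-forms over $\Sigma$, let $J$ be the Hodge star and put $\omega(\nu,\nu')=\int_\Sigma\langle\nu\wedge\nu'\rangle$. Then $J^2=-1$, and $\omega(\nu,J\nu')$ is the $L^2$ inner product.

### The moduli spaces

The following facts underlie the definition of the quilted complex; see [AB] and [WW, §3]. If some $\Sigma_i$ is a sphere, both sets of generators are empty, so we exclude that case.

**(M1)** The group $\mathcal G_0(P)$ acts freely on the flat connections $\alpha$ on $P$, and $d_\alpha$ is injective on 0-forms. The flat connections form a principal $\mathcal G_0(P)$-bundle over a connected, simply connected, compact symplectic manifold $(M,\omega)$. The tangent space $T_{[\alpha]}M$ is the space of $d_\alpha$-harmonic 1-forms.

**(M2)** The flat connections $b$ on $Q|_Z$, modulo $\mathcal G_0(Q|_Z)$, likewise form a connected manifold, with tangent spaces $H^1(Z;d_b)$. Restriction to $\partial Z$ embeds it as a Lagrangian $L\subset (M\times M,\omega\oplus-\omega)$. In particular, restriction maps $H^1(Z;d_b)$ isomorphically onto the tangent space of $L$.

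For flat $\alpha$, let $\pi$ be the projection onto harmonic 1-forms, and put $G=(d_\alpha^*d_\alpha)^{-1}d_\alpha^*:L^2\to W^{1,2}$. Both depend smoothly on $\alpha$, and $\pi$ commutes with $J$. By Hodge theory,
$$\nu=\pi\nu+d_\alpha G\nu\qquad\text{whenever } d_\alpha\nu=0. \tag{1}$$

### The perturbation

A compatible perturbation has the form $H(a)=\int_0^1h_t(a|_{\{t\}\times\Sigma})\,dt$. Here $h_t$ is a $\mathcal G_0(P)$-invariant function of connections on $P$ which vanishes for $t\notin(0,1)$. Its Hamiltonian vector field is defined by $dh_t=\omega(X_t,\cdot)$. As in [D1], we work with smooth connections, and $X_t(\alpha)$ is smooth in $(t,\alpha)$, both on smooth connections and on a Sobolev completion $W^{k,p}$ with $k\geq1$.

The form $\omega(dX_t\,\cdot,\cdot)=d^2h_t$ is symmetric. Gauge invariance gives
$$d_\alpha X_t(\alpha)=0,\qquad dX_t(d_\alpha\xi)=[X_t(\alpha),\xi]. \tag{2}$$
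In particular $X_t$ descends to $M$.

The operator $dX_t$ is also bounded on $L^2$, by an argument of Krein and Lax [L]. Indeed $S=J\,dX_t$ is $L^2$-symmetric, so for smooth $\nu$ with $\|\nu\|_{L^2}=1$, Cauchy–Schwarz gives
$$\|S\nu\|_{L^2}^{2^n}\le\|S^{2^n}\nu\|_{L^2}\le c_\nu\|S\|_{W^{k,p}}^{2^n}.$$
Hence the operator norms satisfy $\|S\|_{L^2}\le\|S\|_{W^{k,p}}$. This holds for all symmetric $S$, so $dX_t$ is smooth in $(t,\alpha)$ in the $L^2$ operator norm.

### The generators

On the neck, write a connection as $a=\alpha(t)+\psi(t)\,dt$, and put
$$\nabla_t=\partial_t+[\psi,\cdot],\qquad \beta=\partial_t\alpha-d_\alpha\psi-X_t(\alpha).$$
Call $a$ *leafwise flat* if $a|_Z$ and every $\alpha(t)$ are flat. Such a connection defines a path $x_a(t)=[\alpha(t)]$ in $M$ with $(x_a(0),x_a(1))\in L$. Differentiating $F_\alpha=0$ and using (2), we get
$$d_\alpha\beta=0,\qquad \pi\beta=\dot x_a-X_t(x_a). \tag{3}$$

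The *$H$-flat* connections are the solutions of $F_a=dt\wedge X_t(\alpha)$, the right side being zero on $Z$. Equivalently, they are the leafwise flat connections with $\beta=0$. The set $\mathcal I_{\rm inst}$ is their quotient by
$$\mathcal G_\Sigma=\{u\in\mathcal G(Q): u|_{\{t\}\times\Sigma}\in\mathcal G_0(P)\text{ for }t\in I\}.$$
(This is the group described in [D1, Example 3.8] and used in the proof of its Theorem 4.2. The condition must be imposed on every $\Sigma_i$. Imposing it only on $\Sigma_0$, as in [D1, §2.4], can give a larger group.)

Let $\mathcal P$ be the space of smooth paths $x:\mathbb R\to M$ which are constant on $t\le0$ and on $t\ge1$ and satisfy $(x(0),x(1))\in L$. The set $\mathcal I_{\rm symp}$ consists of the *chords*, that is, the $x\in\mathcal P$ with $\dot x=X_t(x)$. By (3), there is a well-defined map
$$\Psi:\mathcal I_{\rm inst}\to\mathcal I_{\rm symp},\qquad \Psi[a]=x_a .$$
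A chord is determined by its endpoints. So by (M2) this is the map $[a]\mapsto[a|_Z]$ of [D1].

### Spectral flow

Let $E_s$ be a fixed self-adjoint operator with compact resolvent plus a smooth path of bounded symmetric operators. Assume that the two ends are invertible. We use these standard properties of the spectral flow [RS].

**(S1)** It equals the index of $\partial_s+E_s$, where the path is extended constantly to $\mathbb R$. It is additive, invariant under homotopies with fixed ends, and zero on paths of invertible operators.

**(S2)** If the form $(\dot E_sv,v)$ is negative definite on $\ker E_s$ for every $s$, then $\operatorname{sf}(E_s)=-\sum_s\dim\ker E_s$, and the sum is finite.

### The gradings

On the neck, write a 1-form as $v=\nu+\phi\,dt$. Terms containing $\nu$ are extended by zero over $Z$. The extended Hessian of the perturbed Chern–Simons functional is
$$\mathcal D_a(v,\xi)=\big(*(d_av-dt\wedge dX_t\nu)-d_a\xi,\ -d_a^*v\big),$$
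acting on 1-forms $v$ and 0-forms $\xi$ of class $W^{1,2}$. It is a bounded symmetric perturbation of a self-adjoint elliptic operator on $Y$. An $H$-flat connection is *nondegenerate* if $\mathcal D_a$ is invertible. The instanton grading is the reduction modulo 4 of
$$\mu_{\rm inst}(a_0,a_1)=\operatorname{ind}(\partial_s+\mathcal D_{a_s})=\operatorname{sf}(\mathcal D_{a_s}), \tag{4}$$
where $a_s$ is any path of connections from $a_0$ to $a_1$.

For leafwise flat $a$, sections of $x_a^*TM$ over $I$ are paths $\eta(t)$ of harmonic forms. Define
$$A_a\eta=J\pi(\nabla_t\eta-dX_t\eta),\qquad \eta\in W^{1,2},\quad(\eta(0),\eta(1))\in TL .$$
This operator is self-adjoint with compact resolvent, since $\pi\nabla_t$ is a unitary connection and $L$ is Lagrangian. When $\beta=0$, differentiating (3) in the direction $\eta$ shows that $A_a$ is the linearization of $J(\dot x-X_t(x))$. The chord $x_a$ is *nondegenerate* if $A_a$ is invertible.

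A *strip* is a smooth path $x_s\in\mathcal P$, $0\le s\le1$, between nondegenerate chords. Every quilted strip with these limits can be deformed to this form, by cutting off in $s$ and reparametrizing $t$. Any two nondegenerate chords are joined by a strip, because $L$ is connected and $M$ is simply connected. The symplectic grading is the reduction modulo 4 of the index $\mu_{\rm symp}(x_s)$ of the linearized Cauchy–Riemann operator along the strip.

Suppose that $x_s=x_{a_s}$ for a path of leafwise flat connections with $H$-flat ends. Fold the interval by $\eta\mapsto(\eta(t),\eta(1-t))$, and choose a unitary trivialization in which the boundary conditions, $TL$ and the diagonal, are constant. Then the $A_{a_s}$ have a common domain and differ by bounded operators. The linearized Cauchy–Riemann operator is $\partial_s+A_{a_s}$ up to compactly supported terms of order zero. Therefore
$$\mu_{\rm symp}(x_s)=\operatorname{sf}(A_{a_s}). \tag{5}$$

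## 3. The bijection

**Lemma 1.** *Every smooth path $x_s\in\mathcal P$, $0\le s\le 1$, lifts to a smooth path $a_s$ of leafwise flat connections such that $a_s$ is $H$-flat whenever $x_s$ is a chord.*

*Proof.* By (M2), lift $(x_s(0),x_s(1))$ to a smooth path of flat connections $b_s$ on $Z$. After a gauge transformation in $\mathcal G_0$, we may assume that $b_s$ has no $dt$-component near $\partial Z$. Being flat, it is then independent of $t$ there.

Lift $t\mapsto x_s(t)$ to flat connections $\alpha_s(t)$ with harmonic velocity, starting at $b_s|_{t=0}$. Then $b_s|_{t=1}=g_s^*\alpha_s(1)$ for a smooth path $g_s\in\mathcal G_0(P)$. This group is connected, so there is a smooth family $g_{s,t}$ equal to $1$ for $t\le0$ and to $g_s$ for $t\ge1$. Replace $\alpha_s(t)$ by $g_{s,t}^*\alpha_s(t)$, and put
$$\psi_s=G\big(\partial_t\alpha_s-X_t(\alpha_s)\big).$$
For $t\le0$ and $t\ge1$, the connection $\alpha_s$ equals the corresponding boundary value of $b_s$, and $\psi_s=0$. So $\alpha_s+\psi_s\,dt$ and $b_s$ join smoothly to a connection $a_s$.

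By (1), its form $\beta$ is harmonic. By (3), it therefore vanishes when $x_s$ is a chord. ∎

**Proof of part 1.** Lemma 1, applied to a constant path, shows that $\Psi$ is onto.

Suppose that $a$ and $a'$ are $H$-flat with the same chord. By (M2), some $u_Z\in\mathcal G_0(Q|_Z)$ takes $a|_Z$ to $a'|_Z$. By (M1), there is a unique $u(t)\in\mathcal G_0(P)$ with $u(t)^*\alpha(t)=\alpha'(t)$. It is smooth in $t$, and by uniqueness it agrees with $u_Z$ at $t=0,1$. We obtain a continuous, piecewise smooth gauge transformation $u$.

The equation $\beta=0$ determines $\psi$ from $\alpha$, since $d_\alpha$ is injective. Hence $u^*a=a'$ on the neck as well as on $Z$. Bootstrapping in $du=ua'-au$ shows that $u$ is smooth. Thus $u\in\mathcal G_\Sigma$, and $\Psi$ is injective.

Finally, pullback by an isomorphism of the data commutes with restriction, so $\Psi$ is natural. ∎

## 4. Two eigenvalue problems with the same solutions

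Fix a leafwise flat connection $a$. The identity $[\nabla_t,d_\alpha]\xi=[\partial_t\alpha-d_\alpha\psi,\xi]$ and (2) give
$$(\nabla_t-dX_t)\,d_\alpha\xi=d_\alpha\nabla_t\xi+[\beta,\xi]. \tag{6}$$
The last term is the only obstacle to a Mayer–Vietoris argument. We cancel it by a symmetric correction.

### The correction

On each slice, write an $L^2$ 1-form as $\nu=d_\alpha\xi+\nu_0$, where $\xi=G\nu$ and $d_\alpha^*\nu_0=0$. Decompose $\nu'$ in the same way. Define a bounded operator $C=C_t$ on $L^2$ by
$$\omega(C\nu,\nu')=\omega([\beta,\xi],d_\alpha\xi')+\omega([\beta,\xi],\nu_0')+\omega([\beta,\xi'],\nu_0).$$
This bilinear form is symmetric, because $d_\alpha\beta=0$ gives
$$\omega([\beta,\xi],d_\alpha\xi')-\omega([\beta,\xi'],d_\alpha\xi)=\int_\Sigma\langle\beta\wedge d_\alpha[\xi,\xi']\rangle=0 .$$
The operator $C$ preserves smooth forms and depends smoothly on $t$ and $a$. Directly from its definition,
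$$C\,d_\alpha\xi=[\beta,\xi],\qquad \pi C\pi=0,\qquad C=0\ \text{ if }\beta=0. \tag{7}$$

For $\lambda\in\mathbb R$, put
$$K=dX_t+C-\lambda J\pi,\qquad T=\nabla_t-K .$$
The form $\omega(K\cdot,\cdot)$ is symmetric. The operator $T$ has three properties.

**(a)** $T\,d_\alpha\xi=d_\alpha\nabla_t\xi$. This follows from (6), (7) and $\pi d_\alpha=0$.

**(b)** If $\eta(t)$ is harmonic, then $J\pi T\eta=(A_a-\lambda)\eta$. This follows from $\pi C\pi=0$ and $J^2=-1$.

**(c)** If $\eta(t)$ is harmonic, then $d_\alpha T\eta=0$. To see this, differentiate $\omega(\eta,d_\alpha\xi)=0$ in $t$. The symmetry of $\omega(K\cdot,\cdot)$, followed by (a), gives for every $\xi$
$$0=\omega(T\eta,d_\alpha\xi)+\omega(\eta,Td_\alpha\xi)=\omega(T\eta,d_\alpha\xi).$$

### The corrected Hessian

Define operators on $Y$ by
$$\delta v=d_av-dt\wedge K\nu,\qquad D_{a,\lambda}(v,\xi)=(*\delta v-d_a\xi,\ -d_a^*v).$$
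The operator $*\delta$ is symmetric, since $\int_Y\langle dt\wedge K\nu\wedge v'\rangle=\int_I\omega(K\nu,\nu')\,dt$. So $D_{a,\lambda}$ is a bounded symmetric perturbation of $\mathcal D_a$, self-adjoint with domain $W^{1,2}$. Moreover,
$$D_{a,0}=\mathcal D_a\ \text{ if $a$ is $H$-flat}, \tag{8}$$
$$\big(\partial_\lambda D_{a,\lambda}(v,\xi),(v,\xi)\big)=-\int_I\|\pi\nu\|^2\,dt. \tag{9}$$

On $Z$ we have $\delta=d_a$, and on the neck
$$\delta v=d_\alpha\nu+dt\wedge(T\nu-d_\alpha\phi). \tag{10}$$
Flatness on $Z$ and on the slices, together with (a), gives $\delta d_a\zeta=0$ for every smooth 0-form $\zeta$. By symmetry and density,
$$(*\delta v,\ d_a\zeta)=0\qquad\text{for all } v,\zeta \text{ of class } W^{1,2}. \tag{11}$$

**Lemma 2.** *For every leafwise flat $a$ and every $\lambda\in\mathbb R$, the map $(v,\xi)\mapsto\pi\nu$ is an isomorphism*
$$\ker D_{a,\lambda}\longrightarrow\ker(A_a-\lambda).$$

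*Proof.* By (11), an element of $\ker D_{a,\lambda}$ satisfies $\delta v=0$ and $d_a\xi=0$ separately. A parallel section $\xi$ vanishes on the neck by (M1), and hence everywhere. Thus
$$\ker D_{a,\lambda}=\{(v,0):\ \delta v=0,\ d_a^*v=0\}.$$

*The map lands in $\ker(A_a-\lambda)$.* Let $(v,0)$ be in the kernel. By (10), $d_\alpha\nu=0$ and $T\nu=d_\alpha\phi$. Use (1) to write $\nu=\eta+d_\alpha\zeta$, with $\eta=\pi\nu$ and $\zeta=G\nu$. Since $\nu\in W^{1,2}(I;L^2(\Sigma))$, we have $\eta\in W^{1,2}$ and $\zeta\in W^{1,2}(I;W^{1,2}(\Sigma))$. Property (a) extends to such $\zeta$ by density, and gives
$$T\eta=d_\alpha(\phi-\nabla_t\zeta). \tag{12}$$
Applying $J\pi$ and (b), we get $A_a\eta=\lambda\eta$.

The form $v|_Z$ is closed, so it is a smooth closed form plus $d_a$ of a $W^{2,2}$ section. Its boundary class is $(\eta(0),\eta(1))$, which lies in $TL$ by (M2).

*The map is injective.* Suppose that $\eta=0$. Then (12) gives $\phi=\nabla_t\zeta$, so $v=d_a\zeta$ on the neck. By (M2), the class of $v|_Z$ vanishes, so $v=d_a\zeta'$ on $Z$. On $\partial Z$ we have $d_\alpha\zeta=d_\alpha\zeta'$, and hence $\zeta=\zeta'$. Thus $v$ is $d_a$ of a $W^{1,2}$ section over $Y$. Since $d_a^*v=0$, it follows that $v=0$.

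*The map is surjective.* Let $\eta\in\ker(A_a-\lambda)$. It solves a linear ordinary differential equation, so it is smooth. By (b) and (c), $T\eta$ is closed and has no harmonic part. So $T\eta=d_\alpha\phi$ with $\phi=GT\eta$.

By (M2), there is a smooth closed form on $Z$ with boundary class $(\eta(0),\eta(1))$. After adding an exact form, we may assume that its pullbacks to the boundary are exactly $\eta(0)$ and $\eta(1)$. Let $v_1$ be this form on $Z$ and $\eta+\phi\,dt$ on the neck.

On each piece $\delta v_1=0$. The pullbacks of $v_1$ to $\partial Z$ from the two sides agree, so the boundary terms in Stokes' theorem cancel. Hence
$$(v_1,*\delta w)=0\qquad\text{for every smooth 1-form } w \text{ on } Y.$$
Let $v=v_1-d_a\zeta$, where $d_a\zeta$ is the $L^2$ projection of $v_1$ onto the closed subspace $d_aW^{1,2}$. Then $v$ is orthogonal to every $d_a\xi$ and, by (11), to every $*\delta w$. So $(v,0)$ is orthogonal to the range of the self-adjoint operator $D_{a,\lambda}$, and therefore lies in its kernel. Its image is $\pi(\eta-d_\alpha\zeta)=\eta$. ∎

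**Proof of part 2.** Take $\lambda=0$ in Lemma 2 and use (8). ∎

## 5. The gradings

**Proof of part 3.** Let $x_s$ be a strip, and let $a_s$ be its lift from Lemma 1. The ends $a_0,a_1$ represent $\Psi^{-1}(x_0),\Psi^{-1}(x_1)$, and they are nondegenerate by part 2. By (8), the paths $\mathcal D_{a_s}$ and $D_{a_s,0}$ have the same ends. The linear homotopy between them shows that they have the same spectral flow.

Consider the two families
$$D_{a_s,\lambda}\qquad\text{and}\qquad A_{a_s}-\lambda,\qquad (s,\lambda)\in[0,1]\times\mathbb R .$$
By (4) and (5), we must compare their spectral flows from $(0,0)$ to $(1,0)$. By (S1), we may use any path between these points.

Each $A_{a_s}$ has discrete spectrum, and invertibility is an open condition. So there are $0=s_0<\dots<s_n=1$ and real numbers $\lambda_j$ such that $A_{a_s}-\lambda_j$ is invertible for $s\in[s_{j-1},s_j]$. Join $(0,0)$ to $(1,0)$ by the staircase made of the horizontal segments $[s_{j-1},s_j]\times\{\lambda_j\}$ and vertical segments.

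- On a horizontal segment, both families are invertible by Lemma 2. Both spectral flows vanish.
- On a vertical segment, the kernels have equal dimensions by Lemma 2. By (9), that isomorphism carries the $\lambda$-derivative of the first family to the negative definite form $-\|\eta\|^2$, which is the $\lambda$-derivative of the second. The spectral flows agree by (S2).

Summing over the segments gives the equality of integers
$$\mu_{\rm inst}(a_0,a_1)=\mu_{\rm symp}(x_s). \tag{13}$$

For completeness, we check that the reductions modulo 4 do not depend on choices. Changing a representative $a$ to $u^*a$ changes the left side of (13) by $\pm\mu_{\rm inst}(a,u^*a)$. This is the spectral flow of a loop of operators closed up by $u$, so it is unchanged when $H$ is scaled to zero. Up to sign, it is therefore the index of the anti-self-duality operator on the mapping torus $R\to S^1\times Y$ of $u$ [APS, §7].

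The Euler characteristic and signature of $S^1\times Y$ vanish, so that index is $-2p_1(\operatorname{ad}R)$ [AHS, §6]. Since $S^1\times Y$ is spin, $p_1(\operatorname{ad}R)\equiv w_2(\operatorname{ad}R)^2=0\pmod 2$. The index is thus divisible by 4.

So the left side of (13), modulo 4, depends only on $[a_0]$ and $[a_1]$. By (13) and part 1, the right side modulo 4 depends only on $x_0$ and $x_1$, and $\Psi$ identifies the two gradings. ∎
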